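\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\La}{\Lambda^2}
\newcommand{\sch}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\bf Poincar\'e Classical $r$-matrices\\[2mm] in Arbitrary Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
All Lie bialgebra structures on the Poincar\'e algebra $\iso(n-1,1)$ are determined for every $n\ge4$. Up to automorphisms and one abelian twist, they form five triangular and six non-triangular explicit families, one of which exists only in odd dimensions. In (3+1) dimensions this settles the case left open by Zakrzewski: exactly one isolated solution and one one-parameter family have to be added to his list. Finally, all the non-triangular (3+1) structures are quantized by factorized twists of the $\kappa$-Poincar\'e algebra.
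\end{abstract}

\section{Introduction}

The null-plane quantum Poincar\'e algebra was introduced in \cite{null}, and its universal $R$-matrix was obtained in \cite{BHP} by exponentiating, in a suitable order, the terms of its classical $r$-matrix. Like the $\kappa$-deformation \cite{LRNT,MR}, it is one among many quantum deformations of relativistic symmetry. Each of them has a Lie bialgebra as its first order, and every Lie bialgebra can be quantized \cite{EK}. The aim of this paper is to find all the Lie bialgebra structures on the Poincar\'e algebra, in every spacetime dimension $n\ge4$.

We recall that the (2+1) problem was solved by Stachura \cite{Sta}. In (3+1) dimensions Zakrzewski \cite{Zak} found the $r$-matrices that are triangular or have a non-zero purely Lorentz part (see \cite{PW} for the parallel Hopf algebra problem). The remaining case, which contains the $\kappa$-deformation itself, was left open in \cite{Zak} and is recorded as open in \cite{Tol,BP}. For $n>4$ we know of no classification, even of the triangular structures. One special class has been studied under another name. As Section 4 will show, the non-triangular $r$-matrices that are linear in the translations amount to Lie groups with a left-invariant Lorentzian metric of non-zero constant curvature, and on this class our results overlap with the work of Nomizu \cite{Nom} and the recent work of Boucetta \cite{Bou}.

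Theorems 1 and 2 below give the solution for all $n\ge4$. Their lists are exhaustive, but a given structure may occur in them more than once. For the open (3+1) case all repetitions are removed in Theorem 3.

Let us fix the notation. The space $V=\R^{n-1,1}$ has a scalar product of signature $(-,+,\dots,+)$, and its vectors are the translation generators of $\g p=\iso(V)=\so(V)\ltimes V$. We put $M(a,b)v=(b,v)a-(a,v)b$. A null-plane decomposition $V=\R P_+\oplus U\oplus\R P_-$, with $U$ Euclidean and $(P_+,P_-)=-1$, gives the generators
\begin{equation}
K=M(P_-,P_+),\qquad E(u)=M(P_+,u),\qquad F(u)=M(P_-,u),
\end{equation}
which for $u,v\in U$ satisfy
\begin{equation}
\begin{gathered}
{}[K,P_\pm]=\pm P_\pm,\qquad [K,E(u)]=E(u),\qquad [K,F(u)]=-F(u),\\
[E(u),v]=(u,v)P_+,\qquad [E(u),P_-]=u .
\end{gathered}
\end{equation}
We write $X\wedge Y=X\otimes Y-Y\otimes X$, and $X\cdot s$ for the adjoint action. The Schouten bracket of bivectors is the symmetric operation
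\begin{equation}\label{sch}
\sch{X\wedge Y}{s}=X\wedge(Y\cdot s)-Y\wedge(X\cdot s).
\end{equation}
If $e_\mu,e^\mu$ are dual bases of $V$ and $u_i$ is an orthonormal basis of $U$, we define, for $x\in V$ and $T\in{\rm End}\,U$,
\begin{equation}
b_x=\sum_\mu M(x,e_\mu)\wedge e^\mu,\qquad \tau_T=\sum_iE(Tu_i)\wedge u_i .
\end{equation}
Thus $b_x$ is the $r$-matrix of the $\kappa$-deformation along $x$, and $2b_{P_+}=2(K\wedge P_++\tau_1)$ is the null-plane $r$-matrix of \cite{BHP}. For $X\in\so(V)$ and $v\in V$ one finds
\begin{equation}\label{bx}
X\cdot b_x=b_{Xx},\qquad v\cdot b_x=v\wedge x,\qquad \sch{b_x}{b_x}=(x,x)\,\Omega,
\end{equation}
where $\Omega=\sum e^\mu\wedge b_{e_\mu}$.

It is proved in \cite{Zak} that for $n\ge4$ every Lie bialgebra structure on $\g p$ is $\delta(X)=X\cdot r$ for a unique $r\in\La\g p$, and that the invariant trivectors are the multiples of $\Omega$. So we have to solve
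\begin{equation}\label{YB}
\sch rr=t\,\Omega,\qquad t\in\R .
\end{equation}
Two solutions are {\em equivalent} if they are related by $O(V)$, translations and dilations of $V$. By a dilation, $t=0$ (the triangular case) or $t=\pm1$. The {\em support} of a bivector $r$ is the smallest subspace $\g f$ with $r\in\La\g f$. We call $r+\rho$ an {\em abelian twist} of $r$ if $\supp\rho$ is an abelian subalgebra that annihilates $r$; this is the classical form of the twists of \cite{Resh}, and $\rho=0$ is allowed. By (\ref{sch}), an abelian twist does not change $\sch rr$.

The key of the construction is to replace $r$ by a Lie algebra endowed with a 2-cocycle. For $t=0$ this algebra is the support of $r$. For $t\neq0$ it is a subalgebra of the de Sitter or anti-de Sitter algebra with an open orbit on the corresponding spacetime. In both cases the small real rank of the ambient algebra allows very few gradings, and these leave very few possibilities for the cocycle.

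\section{Quasi-Frobenius subalgebras}

Write $r(\alpha)=(\alpha\otimes{\rm id})\,r$. A bivector $r$ with support $\g f$ defines a non-degenerate 2-form $\omega$ on $\g f$ by $r(\omega(X,\cdot))=X$. It is triangular if and only if $\g f$ is a subalgebra and $\omega$ is a cocycle \cite{Dr}, and $(\g f,\omega)$ is then called quasi-Frobenius. We put $d\eta(X,Y)=\eta([X,Y])$. Three facts will be used repeatedly.

\medskip
(A) A unimodular quasi-Frobenius algebra is solvable \cite{Chu,LM}. In particular, a quasi-Frobenius subalgebra of a compact Lie algebra (compact semisimple plus abelian) is abelian.

\medskip
(B) The hyperbolic, elliptic and nilpotent parts of an element $Z$ preserve every subspace preserved by $Z$ and annihilate every tensor annihilated by $Z$. Let $Z\in\g f$ and let $H$ be the hyperbolic or the semisimple part of $\ad Z$. Then every 2-cocycle on $\g f$ has the form $\omega_0+d\eta$, where $\omega_0$ is $H$-invariant and $\eta$ vanishes on $\ker H$. Indeed, $Z$ acts trivially on cohomology and invertibly on the subcomplex ${\rm im}\,H$, which is therefore acyclic.

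\medskip
(C) Let $\g i$ be an ideal of a quasi-Frobenius algebra $\g f$ such that $\omega(X,y)=\eta([X,y])$ for all $X\in\g f$, $y\in\g i$. By non-degeneracy $\g f\cdot\eta=\g i^*$, that is, $\g f$ has an open orbit in $\g i^*$. An open orbit cannot exist if there is a non-constant invariant rational function. For instance, a non-zero module has no open orbit if it carries an invariant scalar product, or if the algebra is solvable and acts with purely imaginary eigenvalues (take the invariant norm of an irreducible quotient).

\medskip
Let us apply these facts to a semidirect product $\g k\ltimes\g n$, where $\g k$ is compact and acts orthogonally for some Euclidean metric on $\g n$. We assume either that $\g n$ is abelian, or that $\g k=\so(U)$ and $\g n=E(U)\oplus V$. In the second case $P_+$ is central.

Let $r\in\La(\g k\ltimes\g n)$ be triangular, with support $\g f$. All adjoint eigenvalues are imaginary, so $\g f$ is unimodular. By (A) it is solvable, and its projection $\g t\subset\g k$ is abelian. Choose $Z\in\g f$ whose projection $A$ is generic, in the sense that $A$ and $\g t$ have the same invariants in $\g n$ and in $\La\g n$. After a conjugation by $\exp\g n$ we have $[A,Z]=0$, and then $\ad A$ is the semisimple part of $\ad Z$. Hence $\g f=\g f_0\oplus\g f'$, the kernel and the image of $\ad A$, and $\omega=\omega_0+d\eta$ as in (B). The space $\g z=[\g f',\g f']$ is $0$ or $\R P_+$, and $\omega(\g z,\g f')=0$.

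Let $N$ be the kernel of $\omega|_{\g f'}$, and let $\g y$ be the subalgebra $\{Y\in\g f_0:\omega(Y,\g z)=0\}$. By the cocycle identity $\g y$ preserves $\omega|_{\g f'}$, hence $N$. An element of $N$ orthogonal to $\g y$ is orthogonal to $\g y\oplus\g f'=\g z^\perp$, so it lies in $\g z\cap\g f'=0$. Therefore $Y\mapsto\omega(Y,\cdot)=\eta([Y,\cdot])$ maps $\g y$ onto $N^*$. This is an open orbit, so $N=0$ by (C).

We can thus choose $a\in\g f'$ with $\omega(a,\cdot)=-\eta$ on $\g f'$. For $Y\in\g f_0$ and $y\in\g f'$ the cocycle identity gives
\begin{equation}\label{shift}
\begin{split}
\omega(e^{\ad a}Y,e^{\ad a}y)&=\omega(Y,y)+\omega([a,Y],y)+\omega(Y,[a,y])\\
&=\eta([Y,y])+\omega(a,[Y,y])=0 .
\end{split}
\end{equation}
After this conjugation $\omega(\g f_0,\g f')=0$. The new $\eta$ then vanishes on $[Z,\g f']=\g f'$, so that $\omega$ and $r$ are $A$-invariant. If $\g n$ is abelian, an invariant $r$ splits into a part in $\La[\g t,\g n]$ and a part in $\La(\g t\oplus\g n^{\g t})$. Hence we have proved the following.

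\begin{lemma}\label{torus}
Every triangular $r\in\La(\g k\ltimes\g n)$ is conjugate under $\exp\g n$ to a $\g t$-invariant element of $\La(\g t\oplus\g n)$, for some abelian $\g t\subset\g k$. If $\g n$ is abelian, this element is an abelian twist of some $\theta\in\La[\g t,\g n]$.
\end{lemma}

\section{Triangular $r$-matrices}

In this section $n\ge3$ is enough. Let $r\in\La\g p$ be triangular, with support $\g f$, and let $\bar{\g f}$ be the projection of $\g f$ to $\so(V)$.

Suppose that $\bar{\g f}$ preserves no null line. Then all its invariant subspaces are non-degenerate, so $V$ is completely reducible and $\bar{\g f}$ is reductive, with centre consisting of semisimple elements. It acts without trace on $\g f\cap V$, so $\g f$ is unimodular, and $\bar{\g f}$ is abelian by (A). A non-zero hyperbolic part of one of its elements would provide an invariant null line. Therefore
\begin{equation}\label{dich}
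\mbox{$\bar{\g f}$ preserves a null line or lies in a conjugate of $\so(n-1)$.}
\end{equation}
In the second case Lemma \ref{torus} shows that $r$ is equivalent to an abelian twist of an element of $\La V$. From now on
$$\g f\subset(\R K\oplus\so(U))\ltimes\g n,\qquad \g n=E(U)\oplus V .$$

\medskip
{\em Supports without boost component.} By Lemma \ref{torus} we may take $r\in\La(\g t\oplus\g n)$ to be invariant under an abelian $\g t\subset\so(U)$. Then $r$ is the sum of an invariant element of $\La\g n$ and of terms $A\wedge X$ with $A\in\g t$ and $[\g t,X]=0$. By (\ref{sch}), $\sch rr$ is the same as in the direct sum of $\g t$ and $\g n$, so we may treat $\g t$ as central. For $Y\in\g t\oplus\g n$ let $\chi(Y)$ be the coefficient of $P_-$, and let $E(u_Y)$ be the component in $E(U)$.

If $\chi$ vanishes on $\g f$, then $r=\theta'+y'\wedge P_+$, where $\theta'$ and $y'$ involve only $\g t\oplus E(U)\oplus U$. Since $\sch{y'\wedge P_+}{r}=\sch{y'\wedge P_+}{\theta'}=0$, the bivector $\theta'$ is triangular. Its support is a subalgebra that does not contain $P_+$, so it is abelian. Let $\g a$, $\theta$ and $y$ be obtained from $\supp\theta'$, $\theta'$ and $y'$ by projecting out $\g t$. Then $r$ is an abelian twist of $\theta+y\wedge P_+$ by an element of $\La(\g t\oplus\g a^{\g t}\oplus\R P_+)$.

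If $\chi\neq0$ on $\g f$, we claim that there are $w,v\in U$ with
\begin{equation}\label{uY}
u_Y=\chi(Y)\,w+\omega(P_+,Y)\,v,\qquad Y\in\g f,
\end{equation}
the last term being absent if $P_+\notin\g f$. Take $Y,Z\in\g f$ with $\chi(Y)=0$ and $\chi(Z)=1$. Then $Y'=[Y,Z]\in u_Y+\R P_+$ and $[Y,Y']=|u_Y|^2P_+$. If $P_+\notin\g f$, this gives $u_Y=0$ and the claim. Otherwise we can choose $Z$ with $\omega(P_+,Z)\ne0$, and the cocycle identity for $Y,Y',Z$ reads
$$|u_Y|^2\,\omega(P_+,Z)=(u_Z,u_Y)\,\omega(P_+,Y).$$
So $u_Y=0$ whenever $\chi(Y)=\omega(P_+,Y)=0$, which proves (\ref{uY}).

By (\ref{uY}), $r$ sends the covector $Y\mapsto(u,u_Y)$ to $(u,w)X+(u,v)P_+$, where $X=r(\chi)$. Skew-symmetry gives $\chi(X)=0$ and $u_X=0$. Absorbing the $P_+$-component of $X$ into $v$, we obtain
\begin{equation}
r=\theta+E(w)\wedge X+E(v)\wedge P_+,\qquad X\in\g t\oplus U,\quad\theta\in\La(\g t\oplus V).
\end{equation}
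The three terms are separately $\g t$-invariant, so $w,v,X$ can be taken invariant. With $(w,\g t)=0$, formula (\ref{sch}) yields
$$\tfrac12\sch rr=(w,X)\,E(w)\wedge X\wedge P_+-X\wedge E(w)\cdot\theta-P_+\wedge E(v)\cdot\theta .$$
Hence $r$ is triangular if and only if
\begin{equation}\label{lin}
(w,X)=0,\qquad X\wedge E(w)\cdot\theta+P_+\wedge E(v)\cdot\theta=0 .
\end{equation}

\medskip
{\em Supports with a boost component.} After a conjugation by $\exp\g n$, the generator $K$ is the hyperbolic part of an element of $\g f$. By (B), $\g f$ is graded by $K$, with
$$\g f_{-1}\subset\R P_-,\qquad \g f_0\subset\R K\oplus\iso(U),\qquad\g f_1\subset E(U)\oplus\R P_+,$$
and $\omega=\omega_0+d\xi$, where $\omega_0$ has degree zero and $\xi(\g f_0)=0$. Put $U_1=\{u:E(u)\in\g f_1+\R P_+\}$, and let $U_2$ be its orthogonal complement in $U$.

Suppose that $P_-\in\g f$ and $U_1\neq0$. Then $V_1=\R P_+\oplus U_1\oplus\R P_-$ is an abelian ideal of $\g f$. By the cocycle identity $\omega|_{V_1}$ is invariant under $\g f$, hence under $K$ and $E(U_1)$, and so it vanishes. Through the scalar product, $\varphi(Y)=\omega_0(Y,\cdot)|_{V_1}$ is a degree-preserving 1-cocycle $\g f\to V_1$ that vanishes on $V_1$. We have $\varphi(E(u))=(u,w)P_+=[E(u),w]$ for some $w\in U_1$. After subtracting the coboundary of $w$, the cocycle $\varphi$ vanishes on $\g f_{\pm1}$. For $Y\in\g f_0$ we then get $[E(U_1),\varphi(Y)]=0$ with $\varphi(Y)\in U_1$, so that $\varphi(Y)=0$. Thus $V_1$ is an ideal as in (C) with an invariant scalar product, which is impossible.

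So if $P_-\in\g f$ we have $U_1=0$. If moreover $P_+\notin\g f$, we exchange $P_+$ and $P_-$ and obtain $P_-\notin\g f$. If both $P_\pm$ belong to $\g f$, they span an ideal, and (C) gives $\omega(P_+,P_-)\neq0$. As in (\ref{shift}), a translation makes this ideal orthogonal to $\g f_0$. Then $r=\gamma P_+\wedge P_-+s$, with $s\in\La(\R K\oplus\iso(U))$ triangular; the same holds with $\gamma=0$ if $\g f=\g f_0$. By Lemma \ref{torus} for the abelian algebra $\R K\oplus U$, such an $r$ is again equivalent to an abelian twist of an element of $\La V$.

We are left with $\g f=\g f_0\ltimes\g f_1$ and $\g f_1\neq0$. For $y\in\g f_1$ we have $\omega(y,\cdot)=\xi([y,\cdot])$, so
\begin{equation}\label{ry}
\g f_0\cdot\xi=\g f_1^*,\qquad r\big(\xi([y,\cdot])\big)=y .
\end{equation}
Let $\hat{\g f}_0$ be the normalizer of $\g f_1$ in $\R K\oplus\iso(U)$, and let $\hat{\g s}\subset\hat{\g f}_0$ be the stabilizer of $\xi$. The forms $\xi([y,\cdot])$ make up the annihilator of $\hat{\g s}\oplus\g f_1$ in $(\hat{\g f}_0\oplus\g f_1)^*$. Hence, if $r'$ is another triangular $r$-matrix of this kind with the same $\g f_1$ and $\xi$, then
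\begin{equation}\label{comp}
r-r'\in\La(\hat{\g s}\oplus\g f_1).
\end{equation}

Assume first that $P_+\in\g f_1$. By (\ref{ry}), $\xi(P_+)\ne0$. A translation in $U_1$, a boost and possibly the reflection $P_\pm\mapsto-P_\pm$ give $\xi(P_+)=-1$ and $\xi(E(U_1))=0$. These are the data of the null-plane $r$-matrix $r'=K\wedge P_++\tau_p$, where $p$ is the orthogonal projection on $U_1$. The algebra
$$\hat{\g s}\oplus\g f_1=(\so(U_1)\oplus\so(U_2))\ltimes(\R P_+\oplus E(U_1)\oplus U_2)$$
annihilates $r'$, so $r-r'$ is triangular by (\ref{comp}). By Lemma \ref{torus}, $r$ is equivalent to an abelian twist of $r'+\theta$ with $\theta\in\La(E(U_1)\oplus U_2)$.

Assume now that $P_+\notin\g f_1$. After a translation, $\g f_1=E(U_1)$ and $\hat{\g f}_0=\R K\oplus\so(U_1)\oplus\iso(U_2)$. The models for this case are the following. Identify $U_1$ with $\DD=\R$, $\CC$ or $\HH$, with imaginary units $i_a$. Let $J_a\in\so(U_1)\oplus\so(U_2)$ span a subalgebra and act on $U_1$ by left multiplication by $i_a$. The cocycle $d\xi$ with $\xi(E(u))=-{\rm Re}\,u$ is non-degenerate on the span of $K$, the $J_a$ and $E(U_1)$, and it gives the Jordanian $r$-matrix
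\begin{equation}\label{rD}
r_\DD=K\wedge E(1)-\sum_aJ_a\wedge E(i_a).
\end{equation}

If $\dim U_1\le2$, we take $J_a$ trivial on $U_2$ and bring $\xi$ to the above form by a boost and a choice of basis. The algebra $\hat{\g s}\oplus\g f_1=\iso(U_2)\oplus E(U_1)$ annihilates $r_\DD$. As before, $r$ is equivalent to an abelian twist of $r_\DD+\theta$ with $\theta\in\La U_2$.

If $\dim U_1\ge3$, take a Levi decomposition $\g f_0=\g j\ltimes\g r$. After a translation in $U_2$, the algebra $\g j$ consists of rotations. The rotation part $\g t$ of $\g r$ is abelian and commutes with $\g j$. Choose a $\g j$-invariant $Z\in\g r$ with generic rotation part $A$, and arrange $[A,Z]=0$ by a $\g j$-invariant translation. Decomposing $\g r$ under $\g j\oplus\R A$ we get
$$\g f_0=(\g j\oplus\g r_0)\ltimes\g r',$$
where the space of invariants $\g r_0$ is abelian and its invariant complement $\g r'$ lies in $U_2$. The algebra $\g j\oplus\R A$ acts semisimply on the cochains of $\g f_0$ and trivially on cohomology. Thus $\omega_0=\omega_1+d\eta$ with $\omega_1$ invariant. For $Y\in\g j$ the form $\omega_1(Y,\cdot)$ is closed, hence $\g j$-invariant, and depends equivariantly on $Y$; so it is zero. Therefore $\omega_1$ is the sum of a form on $\g r_0$ and a form on $\g r'$.

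The kernel of $\omega|_{\g r'}$ is an ideal of $\g f$ to which (C) applies, so it vanishes. As in (\ref{shift}), a translation makes $\eta(\g r')=0$. Then $r=r''+\theta$, where $\theta\in\La U_2$ is $\g f$-invariant and $r''$ is triangular with support $(\g j\oplus\g r_0)\ltimes\g f_1$.

Let $\g s$ be the stabilizer of $\xi$ in $\g j\oplus\g r_0$. The orthogonal of $\g f_1$ in $\supp r''$ is $\g s\oplus\g f_1$, so $\g s$ is quasi-Frobenius, and it is abelian by (A). For $Y\in\g j\cap\g s$ we get $\omega(Y,\g s)=\eta([Y,\g s])=0$. Hence $\g j\cap\g s=0$.

By (\ref{ry}), the compact group generated by $\g j\oplus\g t$ is transitive on the unit sphere of $U_1$. This sphere is simply connected, so the semisimple part of the group is already transitive, and its stabilizers are finite. The only sphere covered by a compact semisimple group is $S^3$. Thus $\g j=\g{su}(2)$ acts on $U_1=\HH$ by left multiplications, and after a boost $\xi$ is as in (\ref{rD}).

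Since $\g j\cap\g s=0$, we can change $\eta$ on $\g r_0$, without changing $d\eta$, so that $\eta(\g s)=0$. Then $\eta=\xi([y,\cdot])$ for some $y\in\g f_1$, and a conjugation by $\exp\g f_1$ removes $\eta$ and fixes $\theta$. Now both $r''$ and $r_\HH$ send $\xi([Y,\cdot])$ to $Y$ for all $Y\in\g j\oplus\g f_1$. In the algebra $(\g j\oplus(\g r_0+\R K))\ltimes\g f_1$, these forms make up the seven-dimensional annihilator of $\g s'\oplus\R E(1)$, where $\g s'$ is the stabilizer of $\xi$ in degree zero. So $r''-r_\HH\in\La(\g s'\oplus\R E(1))$.

The algebra $\g s'$ is abelian, because it meets $\g j$ trivially. It fixes $\xi$ and $E(1)$ and normalizes $\supp r_\HH$, so it annihilates $r_\HH$. Also $E(1)\cdot r_\HH=0$ by (\ref{rD}), and both $\g s'$ and $E(1)$ annihilate $\theta$. Hence $r$ is an abelian twist of $r_\HH+\theta$.

Conversely, all the bivectors that we have met are triangular, by (\ref{sch}) and (\ref{lin}). We conclude:

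\begin{theorem}
Up to equivalence, the solutions of $\sch rr=0$ on $\iso(n-1,1)$ are exactly the abelian twists of the following bivectors. Here $U=U_1\oplus U_2$ is any orthogonal decomposition.
\begin{itemize}
\item[\rm(T1)] $\theta\in\La V$.
\item[\rm(T2)] $\theta+y\wedge P_+$, where $y\in E(U)\oplus U$ and $\theta\in\La\g a$ for an abelian subspace $\g a\subset E(U)\oplus U$.
\item[\rm(T3)] $\theta+E(w)\wedge X+E(v)\wedge P_+$, where $w,v\in U$, $X\in\g t\oplus U$ and $\theta\in\La(\g t\oplus V)$ are invariant under an abelian $\g t\subset\so(U)$ and satisfy (\ref{lin}), which is linear in $\theta$.
\item[\rm(T4)] $K\wedge P_++\tau_p+\theta$, where $p$ is the orthogonal projection on $U_1$ and $\theta\in\La(E(U_1)\oplus U_2)$.
\item[\rm(T5)] $r_\DD+\theta$, where $U_1=\DD$ is $\R$, $\CC$ or $\HH$, and $\theta\in\La U_2$ is annihilated by the $J_a$.
\end{itemize}
\end{theorem}

\section{(Anti-)de Sitter subalgebras}

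Let $t=\pm1$. We shall describe the solutions of (\ref{YB}) by subalgebras with a 2-cocycle, in the way that Stolin described the rational solutions of the Yang--Baxter equation \cite{Sto}. For the $\kappa$-deformation the subalgebra will be the familiar one behind its bicrossproduct structure \cite{MR}.

Consider the orthogonal sum $W=V\oplus\R e$ with $(e,e)=-t$, and put
$$\g g=\so(W)=\g h\oplus\g m,\qquad\g h=\so(V),\qquad\g m=\{M(w,e):w\in V\}.$$
The algebra $\g d=\g g\ltimes\g g^*$ has its natural invariant pairing. We identify $V$ with $\g m^*$ by $\langle v,M(w,e)\rangle=(v,w)$. Then $\g d$ is $\mathbb Z_2$-graded, with even part $\g p=\g h\oplus\g m^*$ and odd part $\g p^*=\g m\oplus\g h^*$. The graph $L_r=\{\alpha+r(\alpha):\alpha\in\g p^*\}$ is Lagrangian, and it is a subalgebra if and only if
$$\langle[\alpha,\beta],\gamma\rangle+\sum_{\rm cyclic}\langle[r(\alpha),r(\beta)],\gamma\rangle=0 .$$
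This says that $\sch rr$ equals a certain fixed trivector. To find it, take $x\in V$ with $(x,x)=t$, so that $\nu=e+x$ is null. The graph of $b_x$ is the sum of the subalgebra $\{M(w,\nu):w\in V\}$ and its annihilator, so it is a subalgebra. By (\ref{bx}), the trivector is $t\Omega$.

Let then
$$r=a+\sum e^\mu\wedge b(e_\mu)+c,\qquad a\in\La V,\quad b:V\to\g h,\quad c\in\La\g h,$$
be a solution of (\ref{YB}). The projection of $L_r$ to $\g g$ is the subalgebra
\begin{equation}\label{l}
\g l=\g s\oplus\{M(w,e)+b(w):w\in V\},\qquad\g s=\g l\cap\g h=\supp c .
\end{equation}
Since $L_r$ is a Lagrangian subalgebra, there is a 2-cocycle $B$ on $\g l$ such that
$$L_r=\{X+\varphi:\ X\in\g l,\ \varphi\in\g g^*,\ \varphi|_{\g l}=B(X,\cdot)\}.$$
The transversality $L_r\cap\g p=0$ means that
\begin{equation}\label{open}
\g l\,e=V,\qquad B\mbox{ is non-degenerate on }\g s .
\end{equation}
Thus $\g l$ has an open orbit through $e$ on de Sitter space ($t=-1$) or anti-de Sitter space ($t=1$), with quasi-Frobenius stabilizer. The case $a=c=0$ is that of $\g s=0$ and $B=0$. Translations act on $\g d$ by inner automorphisms which fix $\g l$, and they add to $B$ an arbitrary coboundary $d\eta$ with $\eta(\g s)=0$.

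No proper non-zero invariant subspace of $W$ is non-degenerate. Indeed, if $W=W_1\oplus W_2$ is an invariant orthogonal decomposition, both components of $e$ are orthogonal to $\g l\,e=V$. So $e$ lies in one summand, and this summand contains $V$ as well.

Nor can $W$ be irreducible. The only irreducible subalgebra of $\so(n,1)$ is $\so(n,1)$ \cite{DO}. Those of $\so(n-1,2)$ are the algebra itself, $\g u(m,1)$, $\g{su}(m,1)$ and $\g u(1)\oplus\so(m,1)$ for $n=2m+1$, and $\so(2,1)$ for $n=4$ \cite{DL}. For $\so(W)$, $\g u(m,1)$ and $\g{su}(m,1)$ the stabilizer is $\g h$, $\g u(m)$ or $\g{su}(m)$ with $m\ge2$, contrary to (A). The algebra $\g u(1)\oplus\so(m,1)$ has no open orbit, since it preserves the modulus of a complex quadratic form. Finally, $\so(2,1)$ has dimension less than 4.

Therefore $\g l$ preserves an isotropic subspace. Suppose that it preserves a null line $\R\nu$. If $\nu$ were orthogonal to $e$, it would also be orthogonal to $\g l\,e=V$. So we can normalize $\nu=e+x$, with $x\in V$ and $(x,x)=t$. The stabilizer of this line is $\{M(w,\nu)\}\oplus\so(x^\perp)$, where $x^\perp\subset V$, and (\ref{l}) gives
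\begin{equation}\label{red}
r=b_x+Y\wedge x+s,\qquad Y\in\iso(x^\perp),\quad s\in\La\iso(x^\perp).
\end{equation}

It remains to consider $t=1$ and an invariant isotropic plane $\Pi$ on which $\g l$ is irreducible. A splitting $W=\Pi\oplus U\oplus\Pi'$, with $\Pi'$ isotropic and $U$ Euclidean, grades the stabilizer $\g q$ of $\Pi$:
$$\g q_0=\g{gl}(\Pi)\oplus\so(U),\qquad\g q_1=M(\Pi,U),\qquad\g q_2=M(\Pi,\Pi).$$
{\em From now on $U$ has dimension $n-3\ge1$.} We denote by $I$ the identity of $\g{gl}(\Pi)$, and by $u_0$ and $\nu'$ the components of $e$ in $U$ and $\Pi'$; note that $\nu'\neq0$ because $(e,e)<0$. Since $V$ contains no isotropic plane, $\g l\,e+\Pi=W$. So the image of $\g l$ in $\g{gl}(\Pi)$ has dimension at least 2. It either contains $\g{sl}(\Pi)$, or is spanned by $I$ and a complex structure $J$.

In the first case, by Malcev's theorem and because $\g{sl}_2(\R)$ has no non-zero homomorphism to $\so(U)$, we can choose the splitting so that $\g{sl}(\Pi)\subset\g l$. The isotypic components of $\g l$ are then $\g{sl}(\Pi)$, a space $M(\Pi,U_1)$, and a subspace of $\R I\oplus\so(U)\oplus\g q_2$. The non-degenerate subspace $\Pi\oplus U_1\oplus\Pi'$ is invariant, so $U_1=U$ and $\g l\supset\g q_1\oplus\g q_2$.

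In the second case we choose the splitting so that $I$ is the hyperbolic part of an element of $\g l$. Then $\g l=\g l_0\oplus\g l_1\oplus\g l_2$. Every $u\in U$ is congruent modulo $\Pi$ to some $Xe$ with $X=X_0+X_1+X_2\in\g l$. This forces $X_0\nu'=0$, hence $X_0\in\so(U)$, and $u=X_0u_0+X_1\nu'$. Thus $\g l\cap\so(U)$ has an open orbit in $U/\g l_1\nu'$, and therefore $\g l_1\nu'=U$.

In both cases we can move the splitting by $\exp\g l_1$ so that $u_0=0$. Write $e=\frac12\nu+\nu'$ with $\nu\in\Pi$, and put $x=\frac12\nu-\nu'$. Then $x\in V$, $(x,x)=1$, $\nu=e+x$, and
$$V=\R x\oplus\R P_+\oplus U\oplus\R P_-,\qquad\Pi=\R\nu\oplus\R P_+,\qquad\Pi'=\R\nu'\oplus\R P_- .$$
The stabilizer $\g s$ lies in $\g q\cap\g h=(\R K\oplus\so(U))\ltimes E(U\oplus\R x)$, and
\begin{equation}\label{Ex}
I=K+M(e,x),\qquad E(x)=\tfrac12M(P_+,\nu)-M(P_+,\nu')\in\g q_2\oplus\g{sl}(\Pi).
\end{equation}

Let us exclude the first case, in which $\g s$ contains the ideal $\g i=E(U\oplus\R x)$. If $\g s$ has a boost component, (B) and (C) give an open orbit in $\g i^*$. But the ratio of the squared norms of the components along $U$ and $x$ is invariant. If $\g s$ has no boost component, write $B=B_0+d\eta$ with $B_0$ invariant under $\g{sl}(\Pi)$. As for $\omega_1$ in Section 3, $B_0(\g{sl}(\Pi),\cdot)=0$. For the diagonal element of $\g{sl}(\Pi)$, the space $E(U)$ has weight 1, while $\so(U)$ and $\g q_2$ have weight 0. By (\ref{Ex}), $B_0(\g s,E(U))=0$. Then (C) applies to the non-zero ideal $E(U)$ of $\g s$, again a contradiction.

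In the second case, an element of $\g s$ acts on $\Pi$ by a singular combination of $I$ and $J$, that is, by zero. Since $\g l$ is graded, $\g s=(\g l\cap\so(U))\ltimes(\g l\cap E(U))$. By (B), $B=B_0+d\eta$, where $B_0(\g l_1\oplus\g l_2,\cdot)=0$ and $\eta(\g l_0)=0$. By (C), $\g l\cap E(U)=0$. So $\g s=\g l\cap\so(U)$ is abelian by (A), and a translation removes $\eta$. Moreover, $X\mapsto Xe$ is a bijection $\g l_1\to U$, so that
$$\g l_1=\{M(\nu,u)+E(Tu):u\in U\}$$
for some $T\in{\rm End}\,U$. From $\dim\g l=n+\dim\g s$ we obtain $\g l_2=\g q_2$.

Moving the splitting by $\exp\g l_2$ adds to $\nu$ an arbitrary multiple of $P_+$. After this and a rescaling of $P_\pm$ we have $J\nu=P_+$, that is, $J=M(\nu,P_-)+M(\nu',P_+)$. The algebra $\g l_0$ is solvable and compact, hence abelian. It is spanned by $\g s$, $I+A'$ and $J-A$, for some $A,A'\in\so(U)$. The condition $[\g l_0,\g l_1]\subset\g l_1$ says that $\g t=\g s+\R A'$ commutes with $T$, and that
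\begin{equation}\label{ricC}
T^2+1=[A,T].
\end{equation}
Consider now
\begin{equation}\label{odd}
r_0=b_x+K\wedge x+\tau_T+(A-E(x))\wedge P_+ .
\end{equation}
By (\ref{Ex}), its space (\ref{l}) is spanned by $I$, $J-A$, $\g l_1$ and $\g q_2$. This is a subalgebra whenever (\ref{ricC}) holds, and $L_{r_0}$ is its sum with its annihilator. So $r_0$ solves (\ref{YB}) for any $A\in\so(U)$ and $T$ satisfying (\ref{ricC}).

Both $L_r$ and $L_{r_0}$ contain $\g l_1\oplus\g l_2$. Hence $r$ and $r_0$ agree on $M(w,e)$ for $w\in U\oplus\R P_+$, and the only translations occurring in $r-r_0$ are $x$ and $P_+$. By (\ref{l}), the Lorentz generators occurring in it lie in $\g t$. The algebra $\g t\oplus\R x\oplus\R P_+$ is abelian and annihilates $r_0$. We have proved:

\begin{lemma}\label{two}
A solution of (\ref{YB}) with $t=\pm1$ either has the form (\ref{red}) with $(x,x)=t$, or is equivalent to an abelian twist of (\ref{odd}) with $T^2+1=[A,T]$.
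\end{lemma}

\section{Non-triangular $r$-matrices}

Let us first solve the matrix equation
\begin{equation}\label{ric}
T^2-\alpha T-\gamma=[A,T],\qquad A\in\so(U),\quad\alpha,\gamma\in\R,
\end{equation}
which will appear once more. The derivation $\partial=\ad A$ is semisimple with imaginary eigenvalues, and it preserves $\R[T]$. Since $\tr(T^j[A,T])=0$ for all $j\ge0$, the left-hand side of (\ref{ric}) is nilpotent. If $\alpha=\gamma=0$, then $\partial^jT=j!\,T^{j+1}$ vanishes for large $j$, so $\partial T=0$. If $\alpha^2+4\gamma\neq0$, the semisimple part $S\in\R[T]$ of $T$ satisfies $(2S-\alpha)^2=\alpha^2+4\gamma$, whence $\partial S=0$. The nilpotent operator $C=(T-S)(T+S-\alpha)^{-1}$ then satisfies
$$\partial C=(2S-\alpha)C,\qquad\partial^2C=(\alpha^2+4\gamma)\,C ,$$
so it vanishes if $\alpha^2+4\gamma>0$. Hence, for every $\alpha$,
\begin{equation}\label{ricR}
T^2-\alpha T=[A,T]\quad\Longrightarrow\quad T^2=\alpha T,\quad[A,T]=0 .
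\end{equation}
In the same way, the solutions of (\ref{ricC}) are
\begin{equation}\label{cay}
T=S\,\frac{1+C}{1-C},\qquad S^2=-1,\quad[A,S]=[C,S]=0,\quad[A,C]=2SC,
\end{equation}
with $C$ nilpotent; substitution shows that all these operators do satisfy (\ref{ricC}). They exist if and only if $\dim U$ is even, that is, if $n$ is odd.

We turn to (\ref{red}). Let $D$ be the dilation of $\iso(x^\perp)$, the derivation equal to 1 on $x^\perp$ and to 0 on $\so(x^\perp)$, and put $Z=D-Y\in\R D\ltimes\iso(x^\perp)$. From (\ref{sch}) and (\ref{bx}) we get
$$\sch rr=t\,\Omega+2\,x\wedge Z\cdot s+\sch ss .$$
So (\ref{YB}) is equivalent to
\begin{equation}
\sch ss=0,\qquad Z\cdot s=0 .
\end{equation}
By (\ref{bx}), the group $O(x^\perp)\ltimes x^\perp$ acts on $r$ by conjugating the pair $(Z,s)$. The hyperbolic part $Z_h$ of $Z$ fixes a point of $x^\perp$, so we may assume that
$$Z_h=D-\lambda K,\qquad\lambda\ge0,$$
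where for $t=1$ we write $x^\perp=\R P_+\oplus U\oplus\R P_-$, and for $t=-1$ we have $\lambda=0$. By (B), $s$ and $Y-\lambda K$ have degree zero for the grading defined by $Z_h$.

If $\lambda=0$, then $Y\in\so(x^\perp)$, $s\in\La\so(x^\perp)$, and $r$ is an abelian twist of $b_x+s$. For $t=-1$ the algebra $\so(x^\perp)$ is compact. Then $\supp s$ is abelian by (A), and $Y$ normalizes it and therefore commutes with it. So $r$ is an abelian twist of $b_x$.

Let $\lambda>0$. The degrees of $E(U)$, $F(U)$, $U$ and $P_\pm$ are $-\lambda$, $\lambda$, $1$ and $1\mp\lambda$. The support $\g f$ of $s$ is graded, and its components of opposite degrees are dual to each other. No element has degree $-1-\lambda$, so $P_-$ does not occur in $s$. If $F(U)$ occurred, $\g f$ would contain a non-zero element of degree $-\lambda$, which lies in $E(U)$. The Lorentz projection of $\g f$ would then contain non-zero elements of both $E(U)$ and $F(U)$, contrary to (\ref{dich}). Hence $s$ involves only $K$, $\so(U)$, $E(U)$, $U$ and $P_+$.

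For $\lambda\ne1$ this leaves
$$Y=\lambda K+A,\qquad s=c+y\wedge P_+,\qquad A\in\so(U),\quad c\in\La(\R K\oplus\so(U)),$$
where $y\in E(U)$ if $\lambda=\frac12$, $y\in U$ if $\lambda=2$, and $y=0$ otherwise. The equation $\sch ss=0$ says that $c$ is triangular, so that its support is abelian by (A), and that this support annihilates $y\wedge P_+$. By (B), $A$ annihilates both terms of $s$, and so it commutes with $\supp c$. Thus $r$ is an abelian twist of $b_x+\lambda K\wedge x+y\wedge P_+$, and of $b_x$ itself if $y=0$.

For $\lambda=1$ we have
$$Y=K+A''+\beta P_+,\qquad s=\tau_T+(\alpha K+A)\wedge P_++K\wedge A'+c,$$
with $A,A',A''\in\so(U)$ and $c\in\La\so(U)$. The degree zero part of $\g f$ is a quasi-Frobenius subalgebra of the direct sum of $\R K\ltimes\R P_+$ and $\so(U)$. A Levi factor of it would be a direct summand, orthogonal to the radical, contrary to (A). So its projection to $\so(U)$ is abelian. By (B), $A''$ and $\beta P_+$ separately annihilate $s$. Therefore $A,A',A''$ and $\supp c$ commute with each other, and $[A'',T]=0$.

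Write $c=\sum_jA_j\otimes A^j$, where the $A_j$, and so also the $A^j$, form a basis of $\supp c$. From (\ref{sch}) we get $\sch{\tau_T}{\tau_T}=2P_+\wedge\tau_{T^2}$, and then
\begin{equation}\label{big}
\begin{split}
\tfrac12\sch ss={}&P_+\wedge\tau_{T^2-\alpha T-[A,T]}+K\wedge\tau_{[A',T]}\\
&-A'\wedge\tau_T+\sum_jA_j\wedge\tau_{[A^j,T]}-(\alpha K+A)\wedge P_+\wedge A' .
\end{split}
\end{equation}
In particular, $A'\otimes T=\sum A_j\otimes[A^j,T]$. Each $[A^j,T]$ is orthogonal to $T$ for the Euclidean product of matrices, so $T=0$ or $A'=0$.

If $A'\neq0$, then $T=0$, and the last term of (\ref{big}) gives $s=(K+\gamma P_+)\wedge A'+c$ for some $\gamma$. As $P_+\cdot s\ne0$, we have $\beta=0$. A translation along $P_+$ fixes $Z$ and removes $\gamma$, and $r$ becomes an abelian twist of $b_x$.

If $A'=0$, then $\supp c$ commutes with $T$, and (\ref{ricR}) gives $T^2=\alpha T$ and $[A,T]=0$. So $r$ is the abelian twist of $b_x+K\wedge x+\tau_T+\alpha K\wedge P_+$ by
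$$(A''+\beta P_+)\wedge x+A\wedge P_++c .$$
A rescaling of $P_\pm$ gives $\alpha=0$ or $1$.

The same computations show that all the bivectors found are solutions. Together with Lemma \ref{two}, this gives:

\begin{theorem}
Let $n\ge4$, $t=\pm1$, and fix $x\in V$ with $(x,x)=t$. Up to equivalence, the solutions of $\sch rr=t\Omega$ on $\iso(n-1,1)$ are exactly the following. For $t=-1$ they are
\begin{itemize}
\item[\rm(N0)] $b_x+\rho$, where $\rho\in\La(\R x\oplus\g t)$ and $\g t$ is a Cartan subalgebra of $\so(x^\perp)$.
\end{itemize}
For $t=1$, with $x^\perp=\R P_+\oplus U\oplus\R P_-$ and $u\in U$ a unit vector, they are the abelian twists of
\begin{itemize}
\item[\rm(N1)] $b_x+c$, where $c\in\La\so(x^\perp)$ is the Lorentz part of any $r$-matrix given by Theorem 1 for $\iso(x^\perp)$;
\item[\rm(N2)] $b_x+2K\wedge x+u\wedge P_+$;
\item[\rm(N3)] $b_x+\frac12K\wedge x+E(u)\wedge P_+$;
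\item[\rm(N4)] $b_x+K\wedge x+\tau_T+\alpha K\wedge P_+$, where $T^2=\alpha T$ and $\alpha=0$ or $1$;
\item[\rm(N5)] $b_x+K\wedge x+\tau_T+(A-E(x))\wedge P_+$, where $n$ is odd, $A\in\so(U)$ and $T$ is given by (\ref{cay}).
\end{itemize}
\end{theorem}

\section{(3+1) quantum Poincar\'e algebras}

Let $n=4$. For $t=1$ we take $x=P_2$, $U=\R P_1$ and $E=E(P_1)$. The family (N5) is absent, and $\so(U)=0$. A non-zero triangular element of $\La\so(2,1)$ is conjugate to $K\wedge E$, whose stabilizer is $\R E$. In (N4) we have $T=0$ or $T=\alpha=1$. The Lorentz transformation $e^{-E(x)}$ sends $x$ to $x-P_+$ and $K$ to $K+E(x)$, so that
\begin{equation}\label{flip}
b_x+K\wedge x+\tau_1+K\wedge P_+\ \longmapsto\ b_x+K\wedge x-K\wedge P_+ .
\end{equation}
It fixes $P_+\wedge x$. Followed by $P_\pm\mapsto-P_\pm$, it therefore reduces $T=1$ to $T=0$.

Hence every non-triangular solution is equivalent to $r=b_x+Y\wedge x+s$ with the following data, where $J$ now denotes a fixed rotation generator of $\so(x^\perp)$:
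\begin{equation}\label{tab}
\begin{array}{c|r|l|c}
&(x,x)&\quad Y&s\\ \hline
{\rm(a)}&-1&\gamma J\ \ (\gamma\ge0)&0\\
{\rm(b)}&1&\gamma J\ \ (\gamma\ge0),\quad\lambda K\ \ (\lambda>0),\quad E,\quad K+P_+&0\\
{\rm(c)}&1&\gamma E\ \ (\gamma\in\R)&K\wedge E\\
{\rm(d)}&1&2K&P_1\wedge P_+\\
{\rm(e)}&1&\frac12K&E\wedge P_+\\
{\rm(f)}&1&K+\beta P_+\ \ (\beta\in\R)&K\wedge P_+
\end{array}
\end{equation}

Let us check that there are no repetitions. An equivalence between two entries contains no dilation, and its Lorentz part maps one algebra $\g l$ to the other. The presentations (\ref{red}) of a given $r$ correspond to the null lines preserved by $\g l$. Two such lines must span an isotropic plane $\R\nu\oplus\R P$, with $P\in x^\perp$, on which $\g l$ is diagonal. Take $w\in x^\perp$ with $(w,P)\neq0$. By (\ref{l}), $\g l$ contains $M(w,\nu)+s_w$, where $s_w$ is the Lorentz component of the contraction of $s$ with $w$. This element kills $\nu$ and sends $P$ to $s_wP-(w,P)\nu$. It can be diagonal on the plane only if $s_w$ is not nilpotent, and it is never scalar.

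So the invariant null line is unique in (a)--(e). In (f) there are exactly two, related by (\ref{flip}), and they are distinguished by the rank of $s$. Thus an equivalence between two entries fixes $x$ and conjugates the pairs $(Z,s)$. The entries with $s=0$ have non-conjugate $Z$, and the rows (c)--(f) are distinguished by $Z_h$. In (c) and (f), a transformation that fixes $s=K\wedge y$ fixes $[K,y]=y$; if it also fixes $Z_h$, it fixes $Z$. So $\gamma$ and $\beta$ are invariants, and we conclude:

\begin{theorem}
Every non-triangular Lie bialgebra structure on the (3+1) Poincar\'e algebra is equivalent to exactly one entry of (\ref{tab}).
\end{theorem}

The rows (a), (b) and (d) are the particular solutions given in \cite{Zak}, and (c) is the non-triangular part of case 6 of the table there. The rows (e) and (f) are the ones that were missing.

All these structures can be quantized by products of exponentials, as the null-plane one is in \cite{BHP}. The $\kappa$-Poincar\'e algebra attached to $b_x$, with $z=1/\kappa$, contains a Hopf subalgebra generated by $\iso(x^\perp)$, with undeformed brackets, and by a primitive element that commutes with it and that we again call $x$ \cite{MR,BP}. The elements of $\so(x^\perp)$ are primitive, and
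$$\Delta(v)=1\otimes v+v\otimes e^{zx},\qquad v\in x^\perp .$$
If we adjoin $D$, with $[D,x]=0$, this coproduct is the primitive one twisted by $e^{zD\otimes x}$. For the bivectors $s$ of (\ref{tab}) we take the usual abelian and Jordanian twists (see \cite{Resh,KLM})
$${\cal F}_0=1,\qquad{\cal F}_{y\wedge P_+}=e^{-z\,y\otimes P_+}\ \ (y=P_1,E),$$
$${\cal F}_{K\wedge y}=e^{K\otimes\ln(1-zy)}\ \ (y=E,P_+).$$
Let $\hat Z=Z$, except in (c) and (f), where $y$ is replaced in $Z$ by $-z^{-1}\ln(1-zy)$. After twisting by ${\cal F}_s$, the elements $\hat Z$ and $x$ are primitive and commute. So $e^{z\hat Z\otimes x}{\cal F}_s$ is a twist of the primitive coproduct, and
\begin{equation}
{\cal F}=e^{z\hat Z\otimes x}\,{\cal F}_s\,e^{-zD\otimes x}
\end{equation}
is a twist of $\Delta$. The auxiliary generator $D$ cancels from this product, because it normalizes $\iso(x^\perp)$ and $x$ is central. Hence ${\cal F}$ is a twist of the whole $\kappa$-Poincar\'e algebra. Since ${\cal F}_{21}-{\cal F}=z(Y\wedge x+s)+O(z^2)$, the coproduct ${\cal F}\Delta{\cal F}^{-1}$ quantizes $r$. For the two missing rows, with $\sigma=\ln(1-zP_+)$, we obtain
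\begin{equation}
{\cal F}^{\rm(e)}=e^{-\frac z2K\otimes P_2}\,e^{-zE\otimes P_+},\qquad
{\cal F}^{\rm(f)}=e^{\beta\sigma\otimes P_2}\,e^{K\otimes(\sigma-zP_2)} .
\end{equation}

Finally, the covariant Poisson structure on Minkowski space is the image of $r$ under the Poincar\'e action \cite{Zak2}. For (e) and (f) it is affine in the coordinates $q^\pm,q^1,q^2$ along $P_\pm,P_1,P_2$, so it is quantized without ordering ambiguities. The non-vanishing commutators of these quantum spacetimes are
\begin{equation}
\begin{array}{lll}
{\rm(e)}\quad&[\hat q^2,\hat q^1]=z\,\hat q^1,&[\hat q^2,\hat q^-]=\frac32z\,\hat q^-,\\[1mm]
&[\hat q^2,\hat q^+]=\frac12z\,\hat q^+,\qquad&[\hat q^1,\hat q^+]=z\,\hat q^-;\\[3mm]
{\rm(f)}&[\hat q^2,\hat q^1]=z\,\hat q^1,&[\hat q^2,\hat q^-]=2z\,\hat q^-,\\[1mm]
&[\hat q^2,\hat q^+]=-z\beta,&[\hat q^+,\hat q^-]=z\,\hat q^- .
\end{array}
\end{equation}

\footnotesize
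\begin{thebibliography}{30}

\bibitem{null} A. Ballesteros, F.J. Herranz, M.A. del Olmo and M. Santander, Phys. Lett. B 351 (1995) 137.

\bibitem{BHP} A. Ballesteros, F.J. Herranz and C.M. Pere\~na, {\it ``Null-plane quantum universal $R$-matrix''}, Phys. Lett. B 391 (1997) 71.

\bibitem{LRNT} J. Lukierski, H. Ruegg, A. Nowicki and V.N. Tolstoy, Phys. Lett. B 264 (1991) 331.

\bibitem{MR} S. Majid and H. Ruegg, Phys. Lett. B 334 (1994) 348.

\bibitem{EK} P. Etingof and D. Kazhdan, Selecta Math. 2 (1996) 1.

\bibitem{Sta} P. Stachura, J. Phys. A 31 (1998) 4555.

\bibitem{Zak} S. Zakrzewski, {\it ``Poisson structures on the Poincar\'e group''}, Commun. Math. Phys. 185 (1997) 285 (q-alg/9602001).

\bibitem{PW} P. Podle\'s and S.L. Woronowicz, Commun. Math. Phys. 178 (1996) 61.

\bibitem{Tol} V.N. Tolstoy, {\it ``Twisted quantum deformations of Lorentz and Poincar\'e algebras''}, arXiv:0712.3962.

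\bibitem{BP} A. Borowiec and A. Pacho\l, SIGMA 10 (2014) 107 (arXiv:1404.2916).

\bibitem{Nom} K. Nomizu, Osaka J. Math. 16 (1979) 143.

\bibitem{Bou} M. Boucetta, {\it ``On Lorentzian Lie groups of nonzero constant curvature''}, arXiv:2609.40017.

\bibitem{Resh} N.Yu. Reshetikhin, Lett. Math. Phys. 20 (1990) 331.

\bibitem{Dr} V.G. Drinfeld, Sov. Math. Dokl. 28 (1983) 667.

\bibitem{Chu} B.-Y. Chu, Trans. Amer. Math. Soc. 197 (1974) 145.

\bibitem{LM} A. Lichnerowicz and A. Medina, Lett. Math. Phys. 16 (1988) 225.

\bibitem{Sto} A. Stolin, Math. Scand. 69 (1991) 57.

\bibitem{DO} A.J. Di Scala and C. Olmos, Math. Z. 237 (2001) 199.

\bibitem{DL} A.J. Di Scala and T. Leistner, Israel J. Math. 182 (2011) 103 (arXiv:0806.2586), Theorem 1.

\bibitem{KLM} P.P. Kulish, V.D. Lyakhovsky and A.I. Mudrov, J. Math. Phys. 40 (1999) 4569.

\bibitem{Zak2} S. Zakrzewski, {\it ``Poisson homogeneous spaces''}, hep-th/9412101.

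\end{thebibliography}
\end{document}
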